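\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\re{{\rm Re}\,}
\newcommand\im{{\rm Im}\,}

\title{Lindblad approximation with small relative error\\ and exponential spin relaxation\\ in quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study a fixed $\frac12$-spin particle in a constant magnetic field, coupled with strength $g$ to photons initially in the vacuum. Amour and Nourrigat approximated its dynamics by a Lindblad (GKLS) semigroup with an error $Cg^2$, and left open whether it converges exponentially to a limit. We construct a GKLS semigroup for which the error is at most $Cg^2e^{-\rho t}$, where $\rho$ is the exact relaxation rate. The constant is uniform in the magnetic field and no Fermi Golden Rule is assumed. The only hypothesis is the exponential decay of the field commutator, which holds for Gaussian cutoffs and for compactly supported form factors. This hypothesis is necessary for exponential relaxation, and the order $g^2$ is optimal. We also give a version for arbitrary cutoffs and a version for molecules.
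\end{abstract}

\parindent=0pt
\parskip 5pt

\section{Introduction and statement of the results.}\label{s1}

\subsection{Introduction.}

In Bloch's description of nuclear magnetic resonance \cite{BL}, a spin precesses about the external field and returns exponentially to equilibrium. The exponential law is put in by hand. We ask how accurately it holds when the only source of damping is the quantized electromagnetic field.

We use the model of \cite{AN}, recalled in Section \ref{s2}. Its Hamiltonian $H(g)$ acts in ${\cal H}_{ph}\otimes{\cal H}_{sp}$ and depends on an external field $(0,0,\beta)$ and on an ultraviolet cutoff $\chi$. With $\Psi_0$ the photon vacuum, the reduced evolution $T_t\sigma$ of a spin observable $\sigma$ is defined by:
\be\label{Tt}
\langle (T_t\sigma)a,b\rangle=\langle e^{itH(g)}(I\otimes\sigma)e^{-itH(g)}(\Psi_0\otimes a),\Psi_0\otimes b\rangle .
\ee
It is denoted by $\sigma_0(S(t,\sigma))$ in \cite{AN}. Let $\gamma_t$ be the free spin evolution. Under the Fermi Golden Rule hypothesis
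$$\beta>0,\qquad \chi(2\beta)\neq0,\leqno(FGR)$$
Amour and Nourrigat prove, for an explicit GKLS operator $L$ \cite{GKS,Lind}, that:
\be\label{AN}
\Vert T_t-e^{tg^2L}\gamma_t\Vert\leq Cg^2,\qquad t\geq0 .
\ee
They point out that experiments suggest an exponential convergence of $T_t$, and they leave even the existence of a limit open. A bound such as (\ref{AN}) cannot settle this, because it says nothing about the transient once the transient is smaller than $g^2$.

We replace (\ref{AN}) by an estimate whose right hand side decays at the same rate as the transient, and we determine exactly which cutoffs give exponential relaxation. The vacuum correlations decay only like $t^{-4}$ when $\chi(0)\neq0$, but this turns out to be harmless. Only the decay of the field commutator matters.

{\it Earlier work.} The weak coupling limit, for times of order $g^{-2}$, is due to Davies \cite{Dav}. At positive temperature, and under analyticity and Golden Rule assumptions, resonance theory gives exponential return to equilibrium \cite{JP}, a uniform ${\cal O}(g^2)$ approximation, and renormalized GKLS semigroups with an error decaying in time \cite{KM,Mer20}. See \cite{Mer22} for less regular couplings, \cite{AN2} for the Pauli-Fierz model, and \cite{AgN,PC} for recent error bounds with Gaussian baths. At zero temperature the closest theorem is that of De Roeck and Kupiainen \cite{DRK}, for a scalar field under a Golden Rule condition. It gives convergence at the rate ${\cal O}(t^{-\alpha})$ if the whole correlation function has a finite moment of order $\alpha$. For correlations of size $t^{-4}$ this means $\alpha<3$.

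In the physics literature, the Born approximation at zero temperature produces power law tails \cite{DL}. A self-consistent resummation gives them an exponential factor \cite{SBBS}. Kashuba and Schoeller \cite{KS} expect exponential decay to all orders when the commutator part of the contraction is analytic. Our results prove this expectation for the present model, together with a converse.

Several of our tools are borrowed. The expansion in crossing diagrams with dressed propagators is used formally in \cite{SBBS,SS}; we prove its convergence in weighted norms with the tree bound of cluster expansions. For weakly anharmonic oscillators, the role of the commutator appears in \cite{Maa,Spo}. Characteristic roots of equations with small memory go back to the theory of small delays \cite{Dri}, and the link between exponential decay of a Volterra kernel and of its resolvent is classical (see \cite{ADR}). The pull-through bound in Lemma \ref{pull} is standard.

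\subsection{The GKLS operator and the main results.}

{\it Field correlations.} The field enters only through the function:
\be\label{u}
u(t)=\int_0^\infty e^{-it\xi}\,d\nu(\xi),\qquad d\nu(\xi)=\frac{\xi^3\chi(\xi)^2}{3\pi^2}\,d\xi .
\ee
Integrating by parts gives $\re u(t)=2\pi^{-2}\chi(0)^2t^{-4}+{\cal O}(t^{-6})$ and $\im u(t)={\cal O}(t^{-5})$. The function $\im u$ is, up to a constant factor, the commutator of the field at two times, and also the Fourier transform of $\xi^3\chi(|\xi|)^2$. We consider the following condition of Huygens type:
$$\int_0^\infty e^{at}|\im u(t)|\,dt<\infty\quad\hbox{for some }a>0.\leqno(Hu)$$
It holds for a Gaussian $\chi$. It also holds if $\chi(|k|)$ is the Fourier transform of a radial function in $C_0^\infty(\R^3)$, since $\im u$ then has compact support. It fails if $\chi$ itself has compact support, since it forces $\xi^3\chi(|\xi|)^2$ to be analytic.

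A {\it weight} is a continuous nondecreasing function $w$ on $[0,\infty)$ with $w(0)=1$ and $\log w$ concave. Examples are $e^{at}$, $(1+t)^\alpha$ and $1$. Weights satisfy $w(s+t)\leq w(s)w(t)$, and the minimum of two weights is a weight. For $\delta\geq0$ we set:
$$w_\delta(t)=\min(e^{\delta t},w(t)),\qquad N_w(f)=\int_0^\infty(1+t)w(t)\Vert f(t)\Vert\,dt .$$

{\it GKLS operators.} Let $\sigma(\pm1)=(\sigma_1\pm i\sigma_2)/\sqrt2$ and $\sigma(0)=\sigma_3$. Let $L_0$ be the generator of $\gamma_t$, so that $L_0\sigma(m)=2im\beta\sigma(m)$. We look for a generator of the form:
\be\label{Lg}
L_gI=0,\qquad L_g\sigma(\pm1)=(-\rho_\perp\pm i\Omega)\sigma(\pm1),\qquad L_g\sigma_3=-\rho_\parallel(\sigma_3-rI).
\ee
Its {\it gap} is $\rho=\min(\rho_\perp,\rho_\parallel)$. With $\kappa_{\pm1}=\rho_\parallel(1\mp r)/4$ and $\kappa_0=(2\rho_\perp-\rho_\parallel)/4$, one has:
$$L_gA=\frac{i\Omega}2[\sigma_3,A]+\sum_{m=-1}^1\kappa_m\Big(\sigma(m)A\sigma(m)^\star-\frac12[A,\sigma(m)\sigma(m)^\star]_+\Big).$$
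Hence $L_g$ is a GKLS operator as soon as:
\be\label{CP}
|r|\leq1,\qquad 0\leq\rho_\parallel\leq2\rho_\perp .
\ee
Set $d_m=\int_0^\infty u(t)e^{2im\beta t}dt$. For $\beta\geq0$ one has $\re d_0=\re d_{-1}=0$ and $\re d_1=8\beta^3\chi(2\beta)^2/(3\pi)$. The operator $L$ in (\ref{AN}) is given by (\cite{AN}, Proposition 3.3):
\be\label{L}
LI=0,\qquad L\sigma(1)=-(\overline{d_1}+d_{-1})\sigma(1),\qquad L\sigma_3=-2(\re d_1)(\sigma_3+I),
\ee
and by $L(A^\star)=(LA)^\star$.

Our main result is the following one.

\begin{theo}\label{T1}
Let $w$ be a weight with $N_w(\im u)<\infty$. There are $g_0>0$ and $C>0$, depending only on $\chi$ and $w$, with the following property. For all $\beta\geq0$ and $0<g\leq g_0$, there is a GKLS operator $L_g$ of the form (\ref{Lg}) such that $\Vert L_g-L_0-g^2L\Vert\leq Cg^4$ and:
\be\label{main}
\Vert T_t-e^{tL_g}\Vert\leq Cg^2\max\Big(e^{-\rho t},\frac1{w(t)}\Big),\qquad t\geq0 .
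\ee
In particular, the gap satisfies $\rho=g^2\re d_1+{\cal O}(g^4)$.
\end{theo}

The weight $w=(1+t)^2$ is allowed for every cutoff. Under (FGR), the theorem implies (\ref{AN}) by Duhamel's formula.

To measure relaxation, let $\mu(t)\leq1$ be the norm of the map induced by $T_t$ on the quotient ${\cal L}({\cal H}_{sp})/\C I$. Thus $\mu(t)\to0$ means that the initial spin state is forgotten.

\begin{coro}\label{C1}
Assume (Hu). For $g$ small enough, independently of $\beta\geq0$, one has:
$$\Vert T_t-e^{tL_g}\Vert\leq Cg^2e^{-\rho t},\qquad t\geq0 .$$
If $\rho=0$, then $\mu(t)\geq1-Cg^2$ for all $t$. If $\rho>0$, then $T_t$ has a limit $T_\infty$ and, for all $t\geq0$:
$$\tfrac12e^{-\rho t}\leq\Vert T_t-T_\infty\Vert\leq4e^{-\rho t},\qquad \Vert T_t-e^{tL_g}\Vert\leq Cg^2\,\Vert T_t-T_\infty\Vert .$$
\end{coro}

So $\rho$ is the exact relaxation rate, and the {\it relative} error is ${\cal O}(g^2)$ at all times. Neither the order $g^2$ nor the hypothesis can be improved.

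\begin{theo}\label{T2}
(i) For each $\beta\geq0$ there is $c_0>0$ such that, for small $g$, every linear map $G$ on ${\cal L}({\cal H}_{sp})$ satisfies $\sup_{t\geq0}\Vert T_t-e^{tG}\Vert\geq c_0g^2$.

(ii) There is $g_1>0$, depending only on $\chi$, such that (Hu) holds whenever $\mu(t)$ decays exponentially for some $\beta\geq0$ and some $g\in(0,g_1]$.

(iii) Under (FGR) and for small $g>0$, the map $T_t$ has a limit as $t\to\infty$. The convergence is exponential if and only if (Hu) holds.
\end{theo}

{\it Molecules.} Consider now finitely many fixed spins with an arbitrary spin Hamiltonian $H_{mag}$. Then $L$ denotes the Davies generator, recalled in (\ref{Davies}), and (FGR) is replaced by the following hypothesis.

{\it (D) As $t\to\infty$, $e^{tL}$ converges to a projection $\Pi$ with range $\C I$.}

In that case we set $\rho_0=\min\{-\re z: z\in{\rm Sp}(L),\ z\neq0\}>0$.

\begin{theo}\label{T3}
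(i) Assume (Hu) and let $g$ be small enough, independently of $H_{mag}$. If $\mu(\tau)\leq1/4$ for one time $\tau$, then $T_t$ converges exponentially to a limit with range $\C I$.

(ii) Assume (D). Let $0<\theta<\rho_0$ and let $w$ be a weight with $N_w(\im u)<\infty$. For small $g$, the limit $T_\infty$ exists, $\Vert T_\infty-\Pi\Vert\leq Cg^2$, and:
$$\Vert(T_t-T_\infty)-(e^{tg^2L}\gamma_t-\Pi)\Vert\leq Cg^2\max\Big(e^{-\theta g^2t},\frac1{w(t)}\Big),\qquad t\geq0 .$$

(iii) There is a system of two spins satisfying (D) such that, for every $C>0$ and all small $g$, no GKLS operator $L'$ satisfies both $\sup_t\Vert T_t-e^{tL'}\Vert\leq Cg^2$ and $\lim_{t\to\infty}(T_t-e^{tL'})=0$.
\end{theo}

By (iii), the literal analogue of Theorem \ref{T1} is false for molecules, which is why the limits are subtracted in (ii). Related limitations of GKLS equations are discussed in \cite{TDKP}. For molecules we obtain every rate $\theta g^2$ with $\theta<\rho_0$, but not the exact rate. We also do not claim that the term $1/w$ is optimal when (Hu) fails.

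The memory kernel is studied in Section \ref{s3} and $L_g$ is constructed in Section \ref{s4}. The three theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{The model.}\label{s2}

{\it Photons.} The space ${\cal H}_{ph}$ is the symmetric Fock space over the transverse vector fields in $L^2(\R^3,\C^3)$, and $H_{ph}={\rm d}\Gamma(|k|)$. The $m$-th component of the magnetic field at $x$ is the Segal field $\Phi_S(B_{mx})$ (see \cite{RS}), where:
$$B_{mx}(k)=\frac{i\chi(|k|)|k|^{1/2}}{(2\pi)^{3/2}}\,e^{-ik\cdot x}\,\frac{k\times e_m}{|k|}.$$
The cutoff $\chi\in{\cal S}(\R)$ is real and does not vanish identically on $\R_+$.

{\it Spins.} For $P$ spins at points $x_1,\dots,x_P$, we have ${\cal H}_{sp}=(\C^2)^{\otimes P}$. For $j=(\alpha,m)$, let $\sigma_j=\sigma_m^{[\alpha]}$ be the $m$-th Pauli matrix acting on the $\alpha$-th factor, and let $\Phi_j=\Phi_S(B_{mx_\alpha})$. Given a selfadjoint $H_{mag}$ in ${\cal H}_{sp}$, we set $L_0=i[H_{mag},\cdot\,]$ and $\gamma_t=e^{tL_0}$. The case of {\it one spin} is $P=1$, $x_1=0$, $H_{mag}=\beta\sigma_3$.

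{\it The Hamiltonian.} The operator
$$H(g)=H_{ph}\otimes I+I\otimes H_{mag}+g\sum_j\Phi_j\otimes\sigma_j$$
is selfadjoint on the domain of $H_{ph}\otimes I$, by the Kato-Rellich Theorem. The maps $T_t$ are unital and completely positive. Maps on ${\cal L}({\cal H}_{sp})$ are given the norm induced by the operator norm, so $\Vert T_t\Vert=1$.

Let $\Phi_j(t)=e^{itH_{ph}}\Phi_je^{-itH_{ph}}$. In polar coordinates one finds that $\langle\Phi_l(t)\Phi_j(s)\Psi_0,\Psi_0\rangle=\frac12u_{jl}(t-s)$, where, for $j=(\alpha,m)$ and $l=(\alpha',m')$:
$$u_{jl}(t)=\frac3{8\pi}\int_{S^2}(\delta_{mm'}-n_mn_{m'})\,u\big(t+n\cdot(x_\alpha-x_{\alpha'})\big)\,dn .$$
For one spin, $u_{jl}=\delta_{jl}u$. In all cases, $N_w(\im u)<\infty$ implies that:
$$\eta_w:=\sum_{j,l}\big(N_1(\re u_{jl})+N_w(\im u_{jl})\big)<\infty .$$
Note that the weight is applied to the imaginary parts only.

Below, $*$ is the convolution on $\R_+$ and $\widehat f(z)=\int_0^\infty e^{-zt}f(t)dt$. Unless otherwise stated, constants do not depend on $t$ or $g$. In Sections \ref{s3} to \ref{s5} they do not depend on $H_{mag}$ either.

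\section{The memory kernel.}\label{s3}

Set $D_jA=i[\sigma_j,A]$ and $E_jA=[\sigma_j,A]_+$. Both maps have norm at most $2$, and $D_jI=0$.

A {\it diagram} of order $n$ is a set of $n$ intervals, called lines, with distinct endpoints $t_1<\dots<t_{2n}$. Each line $[a,b]$ carries a label $(j,l)$ and a type, real or imaginary. We attach an operator $X_i$ to each endpoint $t_i$ and a scalar factor to each line, as follows.
\begin{itemize}
\item A real line has $D_j$ at $a$, $D_l$ at $b$, and the factor $\frac{g^2}2\re u_{jl}(b-a)$.
\item An imaginary line has $E_j$ at $a$, $D_l$ at $b$, and the factor $\frac{g^2}2\im u_{jl}(b-a)$.
\end{itemize}
Let $F$ be the product of these factors. Two lines {\it cross} if each contains exactly one endpoint of the other. A diagram is {\it linked} if the graph of its crossings is connected. We define $K=\sum_{n\geq1}K_n$ by:
\be\label{Kn}
K_n(t)=\sum\int F\;X_1T_{t_2-t_1}X_2\cdots T_{t_{2n}-t_{2n-1}}X_{2n}\;dt_2\cdots dt_{2n-1},
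\ee
where the sum and the integral run over the linked diagrams with $t_1=0$ and $t_{2n}=t$. There are $(2n-1)!!$ pairings and the simplex has volume $t^{2n-2}/(2n-2)!$. Hence the series converges locally uniformly and $K$ is continuous. Since $X_{2n}$ is always some $D_l$, we have $K(t)I=0$.

\begin{prop}\label{volterra}
One has $T'=L_0T+K*T$ and $T_0={\rm id}$.
\end{prop}

{\it Proof.} The Dyson series of $e^{-itH(g)}(\Psi_0\otimes a)$ converges absolutely, because a product of $n$ fields applied to $\Psi_0$ has norm at most $C^n\sqrt{n!}$. It expresses (\ref{Tt}) as a series of nested commutators, with the earliest time outermost.

We apply Wick's theorem. When two times $a<b$ are contracted, the order of the two fields depends only on the side on which the earlier one multiplies. So the later time carries $D_l$, and the earlier time carries the map:
$$A\mapsto\frac{ig^2}2\big(\overline{u_{jl}}\,\sigma_jA-u_{jl}\,A\sigma_j\big)=\frac{g^2}2\big(\re u_{jl}\,D_j+\im u_{jl}\,E_j\big)A,$$
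with $u_{jl}$ evaluated at $b-a$. Therefore:
\be\label{dyson}
T_t=\gamma_t+\sum_{n\geq1}\sum\int F\;\gamma_{t_1}X_1\gamma_{t_2-t_1}\cdots X_{2n}\gamma_{t-t_{2n}}\;dt_1\cdots dt_{2n},
\ee
where all diagrams contained in $(0,t)$ occur. The term of order $n$ is at most $(Cg^2t^2)^n/n!$, even with norms taken inside, so the series may be rearranged.

In each diagram, consider the linked component containing $t_1$, and let $J$ be a line outside it. If $J$ contained an endpoint of the component, it would contain the corresponding line, since the two do not cross. By connectedness it would then contain the whole component, including $t_1$, which is impossible. Thus $J$ lies between two consecutive endpoints of the component, or after the last one.

These intervals are filled by arbitrary and independent diagrams. By (\ref{dyson}), summing over the fillings replaces $\gamma$ by $T$ in each of them. We obtain $T=\gamma+\gamma*K*T$, and we differentiate. $\Box$

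The next estimate is the key one. It shows that the decay of $\mu$ is inherited by $K$, without any corresponding decay of $\re u$.

\begin{prop}\label{key}
Let $W$ be a weight, $M\geq1$ and $0<\tau\leq\infty$. Suppose that $\mu\leq M/W$ on $[0,\tau)$ and that $\zeta:=2M^2g^2\eta_W\leq1/(4e)$. Then:
$$N_W({\bf 1}_{[0,\tau)}K)\leq2\zeta,\qquad N_W\big({\bf 1}_{[0,\tau)}(K-K_1)\big)\leq4e\zeta^2 .$$
\end{prop}

{\it Proof.} Consider a diagram in (\ref{Kn}) with $t<\tau$, and let $s_i=t_{i+1}-t_i$. If $X_i=D_j$, then $X_i$ vanishes on $\C I$, so:
$$W(s_i)\Vert X_iT_{s_i}\Vert\leq2W(s_i)\mu(s_i)\leq2M .$$
If $X_i=E_j$, then $t_i$ is the left endpoint of an imaginary line, whose length $\ell$ is at least $s_i$. In this case:
$$W(s_i)\Vert X_iT_{s_i}\Vert\leq2W(\ell).$$
Each imaginary line is used exactly once in this way, and $W(t)\leq\prod_iW(s_i)$. After summing over labels and types, $W(t)$ times the norm of the integrand is therefore at most $\prod f(b-a)$. Here the product is over the lines, and:
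$$f=2M^2g^2\sum_{j,l}\big(|\re u_{jl}|+W|\im u_{jl}|\big),\qquad\int_0^\infty(1+s)f(s)\,ds=\zeta .$$

Give the set of intervals $[a,b]$ the measure $f(b-a)\,da\,db$. The intervals containing a given point have measure $\int sf(s)ds\leq\zeta$. So those crossing a given line have measure at most $2\zeta$.

Fix one line, the root, and number the $n-1$ others. If the diagram is linked, its graph of crossings contains one of the $n^{n-2}$ trees on $n$ vertices. Integrating from the leaves to the root, the other lines contribute at most:
$$\frac{n^{n-2}}{(n-1)!}(2\zeta)^{n-1}\leq(2e\zeta)^{n-1}.$$
To bound $\int_0^\tau W\Vert K_n\Vert dt$, take as root the line starting at $0$, which contributes $\int f$. To bound $\int_0^\tau tW\Vert K_n\Vert dt$, use the factor $t$ to integrate over the translates of the diagram with $t_1<0<t_{2n}$. The lines of a linked diagram cover $[t_1,t_{2n}]$, so one of them contains $0$. Taken as root, it contributes $\int sf$.

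Hence $N_W({\bf 1}_{[0,\tau)}K_n)\leq\zeta(2e\zeta)^{n-1}$, and we sum over $n$. $\Box$

The hypothesis on $\mu$ always holds with $W=1$ and $M=1$. Let $g^2K^0$ be the expression $K_1$ with $T$ replaced by $\gamma$. For small $g$ we obtain, successively:
\be\label{born}
N_1(K)\leq Cg^2,\qquad\Vert T_t-\gamma_t\Vert\leq Cg^2t,\qquad\int_0^\infty\Vert K-g^2K^0\Vert\,dt\leq Cg^4 .
\ee

{\it The case of one spin.} Since $u_{jl}=\delta_{jl}u$, the maps $T_t$ and $K(t)$ commute with the rotations about the third axis. They also commute with taking adjoints. Therefore:
$$T_t\sigma(1)=c(t)\sigma(1),\quad T_t\sigma_3=p(t)\sigma_3+q(t)I,\quad K\sigma(1)=k_\perp\sigma(1),\quad K\sigma_3=k_\parallel\sigma_3+k_0I,$$
with $p,q,k_\parallel,k_0$ real. The functions $c,p,q$ are bounded by $1$, and $k_\perp,k_\parallel,k_0$ are bounded by $\Vert K\Vert$. Setting $v=\max(|c|,|p|)$, we have $v\leq\mu\leq2v$. Proposition \ref{volterra} reads:
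\be\label{scalar}
c'=2i\beta c+k_\perp*c,\qquad p'=k_\parallel*p,\qquad q'=k_0*p,
\ee
with $c(0)=p(0)=1$ and $q(0)=0$.

Using $D_j\sigma_l=-2\sum_m\epsilon_{jlm}\sigma_m$, $E_j\sigma_l=2\delta_{jl}I$ and $E_jI=2\sigma_j$, we find the components of $K_1$:
\be\label{K1}
\begin{gathered}
k^{(1)}_\perp=-2g^2\big[(p+c)\,\re u+iq\,\im u\big],\\
k^{(1)}_\parallel=-4g^2\,\re c\ \re u,\qquad k^{(1)}_0=4g^2\,\im c\ \im u .
\end{gathered}
\ee
Those of $g^2K^0$ are obtained by taking $c=e^{2i\beta t}$, $p=1$, $q=0$. With (\ref{born}) and $\re d_0=\re d_{-1}=0$, this gives:
\be\label{hatk}
\begin{gathered}
\widehat k_\perp(2i\beta)=-g^2(\overline{d_1}+d_{-1})+{\cal O}(g^4),\\
\widehat k_\parallel(0)=-2g^2\re d_1+{\cal O}(g^4),\qquad\widehat k_0(0)=-2g^2\re d_1+{\cal O}(g^4).
\end{gathered}
\ee

\section{Construction of the GKLS operator.}\label{s4}

This section concerns one spin. We first approximate the solution of a scalar Volterra equation by an exponential. The Laplace transform of the kernel need not exist at the relevant exponent, so we truncate the characteristic equation.

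\begin{lemm}\label{root}
Let $W$ be a weight, $\omega\in\R$, and let $k$ be locally bounded with $N_W(k)\leq\varepsilon\leq1/8$. The map
$$\Lambda(z)=i\omega+\int_0^\infty k(s)\,e^{-is\,{\rm Im}\,z}\min\big(e^{-s\,{\rm Re}\,z},W(s)\big)\,ds$$
is $\varepsilon$-Lipschitz on $\C$. Its fixed point $\lambda$ satisfies $|\lambda-i\omega|\leq\varepsilon$ and $|\lambda-i\omega-\widehat k(i\omega)|\leq\varepsilon^2$. The solution of $x'=i\omega x+k*x$, $x(0)=1$, satisfies:
$$|x(t)-e^{\lambda t}|\leq4\varepsilon\max\big(|e^{\lambda t}|,1/W(t)\big),\qquad t\geq0 .$$
\end{lemm}

{\it Proof.} The factor multiplying $k(s)$ is $e^{-s\pi_s(z)}$, where $\pi_s$ is the projection onto the half-plane $\{\re z\geq-s^{-1}\log W(s)\}$. It is bounded by $W(s)$ and is $sW(s)$-Lipschitz in $z$. This proves the statements on $\Lambda$ and $\lambda$, since $\Lambda(i\omega)=i\omega+\widehat k(i\omega)$.

Let $b=-\re\lambda$ and $V(t)=\min(e^{bt},W(t))$. The function $\log V$ is concave and vanishes at $0$, so $V(s+t)\leq V(s)V(t)$. For $y(t)=e^{\lambda t}$, the equation $\lambda=\Lambda(\lambda)$ gives:
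$$h(t):=(y'-i\omega y-k*y)(t)=e^{\lambda t}\int_0^\infty k(s)e^{-is\,{\rm Im}\,\lambda}\big[V(s)-{\bf 1}_{s<t}\,e^{bs}\big]ds .$$
Consequently:
$$\int_0^\infty V|h|\,dt\leq\int_0^\infty|k(s)|\Big[V(s)\int_0^sV(t)e^{-bt}dt+\big(e^{bs}-V(s)\big)\int_s^\infty V(t)e^{-bt}dt\Big]ds .$$
The first term in the bracket is at most $sW(s)$. The second one is absent unless $W(s)=e^{b's}$ with $b'<b$. In that case, concavity gives $V(t)\leq e^{b't}$ for $t\geq s$, and the term is at most:
$$W(s)\,\frac{1-e^{-(b-b')s}}{b-b'}\leq sW(s).$$
Thus $\int V|h|\leq2\varepsilon$.

By variation of constants, $y-x=x*h$. Setting $M_t=\sup_{[0,t]}V|x|$, we get $V(t)|y(t)-x(t)|\leq2\varepsilon M_t$. Since $V|y|\leq1$, it follows that $M_t\leq1+2\varepsilon M_t$. So $M_t\leq2$, and the estimate follows. $\Box$

The decay of $K$ depends on that of $T$, and conversely. We close this circle by considering the best rate at which $v$ decays.

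\begin{prop}\label{rates}
Let $N_w(\im u)<\infty$ and let $g$ be small. There are $\Omega\in\R$, $\rho_\perp\geq0$, $\rho_\parallel\geq0$ and $r\in[-1,1]$ such that, with $\rho=\min(\rho_\perp,\rho_\parallel)$:
\be\label{three}
|c(t)-e^{(-\rho_\perp+i\Omega)t}|+|p(t)-e^{-\rho_\parallel t}|+|q(t)-r(1-e^{-\rho_\parallel t})|\leq\frac{Cg^2}{w_\rho(t)} .
\ee
The operator defined by (\ref{Lg}) with these parameters equals $L_0+g^2L+{\cal O}(g^4)$.
\end{prop}

{\it Proof.} Let $\varepsilon=64g^2\eta_w$ and assume $\varepsilon\leq1/8$. By Proposition \ref{key} with $M=4$:
\be\label{imp}
vw_\delta\leq2\ \hbox{ on }[0,\tau)\quad\Longrightarrow\quad N_{w_\delta}({\bf 1}_{[0,\tau)}K)\leq\varepsilon .
\ee
Let $\delta_*$ be the largest $\delta\in[0,1]$ such that $vw_\delta\leq2$ on $\R_+$. It exists, because the set of such $\delta$ is closed and contains $0$. Put $W=w_{\delta_*}$, so that $N_W(K)\leq\varepsilon$.

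Applied to $c$ and $p$, Lemma \ref{root} gives two fixed points $-\rho_\perp+i\Omega$ and $-\rho_\parallel$. The second one is real, by uniqueness, because $k_\parallel$ is real. Both $\rho_\perp$ and $\rho_\parallel$ are at most $\varepsilon$. They are nonnegative, since otherwise the Lemma would make $c$ or $p$ unbounded.

{\it We claim that $\rho\leq\delta_*$.} Suppose that $\rho>\delta_*$. Then $\delta_*<1$, and the Lemma gives $vW\leq1+4\varepsilon\leq3/2$. For $\delta\in(\delta_*,1]$, the maximality of $\delta_*$ provides a first time $t_\delta$ at which $vw_\delta=2$. Since $w_\delta(t)\leq e^{(\delta-\delta_*)t}W(t)$, we have $t_\delta\to\infty$ as $\delta\downarrow\delta_*$.

By (\ref{imp}), the Lemma also applies with the weight $w_\delta$ and the kernels ${\bf 1}_{[0,t_\delta)}k$, for $k=k_\perp$ and $k=k_\parallel$. The corresponding solutions agree with $c$ and $p$ on $[0,t_\delta]$. The new maps $\Lambda$ differ from the old ones, uniformly on $\C$, by at most:
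$$\int_0^{t_\delta}|k|(w_\delta-W)\,ds+\int_{t_\delta}^\infty|k|W\,ds\leq\varepsilon(\delta-\delta_*)+\frac\varepsilon{t_\delta}.$$
Hence the new fixed points converge to the old ones. For $\delta$ close to $\delta_*$, their real parts are less than $-\delta$. The Lemma then gives $v(t_\delta)w_\delta(t_\delta)\leq3/2$, a contradiction.

The claim implies $W\geq w_\rho$, so the Lemma yields the bounds on $c$ and $p$ in (\ref{three}).

We turn to $q$. For $z>0$, (\ref{scalar}) gives $\widehat k_0(z)=z\widehat q(z)\,(z-\widehat k_\parallel(z))$, and $|z\widehat q(z)|\leq1$. Letting $z\to0$, we get $|\widehat k_0(0)|\leq|\widehat k_\parallel(0)|$. So we may choose $r\in[-1,1]$ with:
$$\widehat k_0(0)+r\,\widehat k_\parallel(0)=0 .$$
The function $h(s)=-\int_s^\infty(k_0+rk_\parallel)$ vanishes at $0$ and satisfies $\int W|h|\leq2\varepsilon$. By (\ref{scalar}), $(h*p)'=q'+rp'$. Thus $q-r(1-p)=h*p$, which is bounded by $4\varepsilon/W$. This completes the proof of (\ref{three}).

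Finally, the Lemma gives, up to errors of size $\varepsilon^2$:
$$-\rho_\perp+i\Omega=2i\beta+\widehat k_\perp(2i\beta),\qquad-\rho_\parallel=\widehat k_\parallel(0),\qquad r\rho_\parallel=\widehat k_0(0).$$
The last assertion then follows from (\ref{hatk}) and (\ref{L}). $\Box$

It remains to secure the inequality $\rho_\parallel\leq2\rho_\perp$ in (\ref{CP}). It is an equality at order $g^2$, so it cannot be read off from (\ref{hatk}). We use instead that one spin state is almost invariant.

\begin{lemm}\label{pull}
For small $g$ and all $t\geq0$:
$$|c(t)|^2\leq p(t)+Cg^2,\qquad|q(t)|\geq1-p(t)-Cg^2 .$$
\end{lemm}

{\it Proof.} For $1\leq i\leq n^2$, let $\xi_i=i/n$ and $\nu_i=\nu((\xi_i-1/n,\xi_i])$. Consider the following Hamiltonian with $3n^2$ oscillators:
$$H_n=\beta\sigma_3+\sum_{i=1}^{n^2}\sum_{m=1}^3\Big[\xi_i\,a_{im}^\star a_{im}+g\sqrt{\nu_i/2}\,(a_{im}+a_{im}^\star)\sigma_m\Big].$$
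Its reduced dynamics is given by (\ref{dyson}) with $u$ replaced by $\sum_i\nu_ie^{-it\xi_i}$. These functions converge boundedly to $u$, so the corresponding $p_n(t)$ and $q_n(t)$ converge to $p(t)$ and $q(t)$.

The operator $H_n$ is bounded below and has compact resolvent. It commutes with the simultaneous rotations, about the third axis, of the spin and of the index $m$. Choose a normalized ground state $\Psi$, of energy $E$, which is an eigenvector of these rotations. The commutation relations give:
$$(H_n-E+\xi_i)\,a_{im}\Psi=-g\sqrt{\nu_i/2}\;\sigma_m\Psi .$$
Hence $\sum\Vert a_{im}\Psi\Vert^2\leq b^2$, where $b^2=\frac32g^2\int\xi^{-2}d\nu(\xi)$. We assume $b^2\leq1/2$.

The vacuum component $\Psi_0\otimes a$ of $\Psi$ thus satisfies $\Vert\Psi-\Psi_0\otimes a\Vert\leq b$ and $|a|^2\geq1/2$. By the symmetry, $\sigma_3a=\epsilon a$ with $\epsilon=\pm1$. Let $Q=(I-\epsilon\sigma_3)/2$, so that $Qa=0$. Since $\Psi$ is stationary:
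$$\Vert Qe^{-itH_n}(\Psi_0\otimes a)\Vert\leq\Vert Q\Psi\Vert+b\leq2b .$$
The square of the left hand side is $\frac12(1-p_n-\epsilon q_n)|a|^2$. Passing to the limit along a subsequence on which $\epsilon$ is constant, we obtain:
$$1-p(t)-\epsilon q(t)\leq16b^2 .$$
This gives the second inequality.

Now let $A$ be the one of $\sigma(\pm1)/\sqrt2$ for which $A^\star A=Q$. The Schwarz inequality $(T_tA)^\star(T_tA)\leq T_t(A^\star A)$, restricted to the range of $Q$, gives:
$$|c|^2\leq\tfrac12(1+p-\epsilon q)=p+\tfrac12(1-p-\epsilon q)\leq p+8b^2.\qquad\Box$$

\section{Proof of Theorem \ref{T1}.}\label{s5}

Take the parameters given by Proposition \ref{rates}. If $\rho_\parallel\leq2\rho_\perp$, then (\ref{CP}) holds and (\ref{three}) is the estimate (\ref{main}).

Suppose that $\rho_\parallel>2\rho_\perp$. Lemma \ref{pull} and (\ref{three}) give $e^{-2\rho_\perp t}\leq e^{-\rho_\parallel t}+Cg^2$. Take $t=1/\rho_\parallel$ and use $e^{-y}\geq e^{-1}(2-y)$. We get $1-2\rho_\perp/\rho_\parallel\leq Cg^2$ and therefore, for small $g$:
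$$0<\rho_\parallel-2\rho_\perp\leq Cg^2\rho_\perp\leq Cg^4 .$$
We now replace $\rho_\parallel$ by $2\rho_\perp$. Then (\ref{CP}) holds, the gap $\rho=\rho_\perp$ is unchanged, and $L_g$ changes by ${\cal O}(g^4)$. The estimate (\ref{three}) remains valid because:
$$|e^{-2\rho_\perp t}-e^{-\rho_\parallel t}|\leq Cg^2\rho_\perp t\,e^{-2\rho_\perp t}\leq Cg^2e^{-\rho t}.$$
This proves the theorem. $\Box$

{\it Proof of Corollary \ref{C1}.} Take $w=e^{at}$ with $a>0$ so small that $N_w(\im u)<\infty$. Since $\rho\leq Cg^2\leq a$ for small $g$, the maximum in (\ref{main}) is $e^{-\rho t}$.

If $\rho=0$, then (\ref{three}) gives $\mu\geq v\geq1-Cg^2$. If $\rho>0$, then $e^{tL_g}$ has a limit, which is also the limit $T_\infty$ of $T_t$. By (\ref{Lg}), $e^{-\rho t}\leq\Vert e^{tL_g}-T_\infty\Vert\leq3e^{-\rho t}$, and the remaining estimates follow. $\Box$

\section{Proof of Theorem \ref{T2}.}\label{s6}

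{\it Proof of (i).} By (\ref{dyson}) and (\ref{K1}), we have for fixed $t$:
$$p(t)=1-g^2f(t)+{\cal O}(g^4),\qquad f(t)=4\int_0^t(t-s)\cos(2\beta s)\,\re u(s)\,ds .$$
As $t\to0$, $f(t)\sim2u(0)t^2$ with $u(0)>0$. So we can fix $t$ with $f(2t)\neq2f(t)$. Then $T_{2t}-T_t^2$ has the eigenvalue $p(2t)-p(t)^2$, whose modulus is at least $4c_0g^2$ for some $c_0>0$.

On the other hand, if $\varepsilon=\sup_s\Vert T_s-e^{sG}\Vert\leq1$, then $\Vert T_{2t}-T_t^2\Vert\leq4\varepsilon$. Hence $\varepsilon\geq c_0g^2$. $\Box$

{\it Proof of (ii).} Assume that $v$ decays exponentially. We show first that $k_\perp$ decays exponentially in the $L^1$ sense, and then that $\im u$ does.

{\it First step.} The vectors $\Psi_0\otimes a$ belong to the domain of $H(g)^3$, so $c'''$ is bounded. By the Landau-Kolmogorov inequality on $[t,\infty)$, the functions $c'$ and $c''$ decay exponentially. Set $h=c+c'$. From (\ref{scalar}):
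$$k_\perp+h*k_\perp=(\partial_t+1)(c'-2i\beta c),\qquad1+\widehat h(z)=(z+1)\,\widehat c(z).$$
For $\re z\geq0$ we have $\widehat c(z)(z-2i\beta-\widehat k_\perp(z))=1$, so $1+\widehat h$ has no zero there. Moreover, $\widehat h$ is holomorphic and tends to $0$ at infinity in a larger half-plane. Thus $1+\widehat h$ has no zero in $\{\re z\geq-b\}$, for some $b>0$ smaller than the decay rates of $c$, $c'$ and $c''$.

We use the Paley-Wiener Theorem (\cite{GLS}, Chapter 2): if $h_1\in L^1(\R_+)$ and $1+\widehat h_1\neq0$ on $\{\re z\geq0\}$, then the solution of $y+h_1*y=f$ is integrable whenever $f$ is. With $h_1=e^{bt}h$, it gives $e^{bt}k_\perp\in L^1(\R_+)$.

{\it Second step.} By Lemma \ref{pull}, there is $s_0$ such that $|q|\geq1/2$ on $[s_0,\infty)$. Choose $\delta>0$, depending on $g$ and $\beta$, so small that $W=e^{\delta t}$ satisfies:
$$vW\leq2\ \hbox{ on }\R_+,\qquad W\leq2\ \hbox{ on }[0,s_0],\qquad N_W(k_\perp)\leq N_1(k_\perp)+g^2\leq Cg^2 .$$
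The last condition can be met by the first step and dominated convergence, and by (\ref{born}) its constant depends only on $\chi$. For $R\geq1$, let $W^R=\min(W,R)$ and $n(R)=N_{W^R}(\im u)$. The function $n$ is finite and continuous.

Suppose that $n(R)\leq B$. If $g$ is small in terms of $B$ and $\chi$, Proposition \ref{key} with $M=4$ gives $N_{W^R}(k_\perp-k_\perp^{(1)})\leq C_Bg^4$. By (\ref{K1}) and $|p+c|W\leq4$, we deduce:
$$2g^2N_{W^R}(q\,\im u)\leq Cg^2+8g^2N_1(\re u)+C_Bg^4 .$$
Therefore:
$$n(R)\leq2N_1(\im u)+2N_{W^R}(q\,\im u)\leq C_1+C_Bg^2,$$
where $C_1\geq n(1)$ depends only on $\chi$, and $C_B$ only on $B$ and $\chi$.

Fix $B=C_1+2$, and then $g_1$ so small that, in addition, $C_Bg_1^2\leq1$. Then $n(R)\leq B$ implies $n(R)\leq B-1$. By continuity, $n(R)\leq B$ for all $R$. Letting $R\to\infty$, we obtain (Hu). $\Box$

{\it Proof of (iii).} Apply Theorem \ref{T1} with $w=(1+t)^2$. Under (FGR), $\rho>0$ for small $g$, so $T_t$ has a limit $T_\infty$ with range $\C I$. If the convergence is exponential, then $\mu$ decays exponentially and (ii) gives (Hu). The converse is Corollary \ref{C1}. $\Box$

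\section{Molecules. Proof of Theorem \ref{T3}.}\label{s7}

Let $P_\omega$ be the spectral projection of $L_0$ for the eigenvalue $i\omega$. The Davies generator \cite{Dav} is the GKLS operator:
\be\label{Davies}
L=\sum_\omega P_\omega L^\sharp P_\omega,\qquad L^\sharp=\int_0^\infty K^0(s)\gamma_{-s}\,ds .
\ee
It commutes with $\gamma_t$. For one spin it is the operator (\ref{L}).

\begin{lemm}\label{boot}
Let $\eta_w<\infty$ and $M>2$, and let $g$ be small in terms of $M$ and $\eta_w$. If $\mu(\tau)\leq1/M$ and $2e^{\delta\tau}=M$, then $\mu\leq M/w_\delta$ on $\R_+$.
\end{lemm}

{\it Proof.} Otherwise there is a first time $t$ at which $\mu w_\delta=M$, and $t>\tau$. Variation of constants in Proposition \ref{volterra} gives:
$$T_t=T_\tau T_{t-\tau}+\int_0^\tau\int_0^{t-\tau}T_{\tau-a}\,K(a+b)\,T_{t-\tau-b}\,db\,da .$$
All these maps preserve $\C I$. Pass to the quotient, multiply by $w_\delta(t)$, and apply Proposition \ref{key} on $[0,t)$. We get $M\leq M/2+2\zeta M^2$ with $\zeta\leq2M^2g^2\eta_w$. This is false for small $g$. $\Box$

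{\it Proof of (i).} Apply Lemma \ref{boot} with $M=4$ and an exponential weight. Then $\mu$ decays exponentially, and Proposition \ref{key} shows that $K$ is integrable against an exponential weight. Since $L_0I=K(s)I=0$, we have $\Vert T'\Vert\leq\Vert L_0\Vert\mu+\Vert K\Vert*\mu$. So $T'$ decays exponentially, which proves (i). $\Box$

{\it Proof of (ii).} Let $h(s)=\int_s^\infty K(s')\gamma_{s-s'}\,ds'$. Then $K=hL_0-h'$, and $h(0)=g^2L^\sharp+{\cal O}(g^4)$ by (\ref{born}). An integration by parts in Proposition \ref{volterra} gives:
$$T'=(L_0+h(0))T-h-h*K*T .$$
Set $G=L_0+g^2L$ and $\Theta={\rm id}+g^2Z$, where $Z=\sum_{\omega\neq\omega'}(i\omega-i\omega')^{-1}P_\omega L^\sharp P_{\omega'}$. Since $[L_0,Z]=L^\sharp-L$ and $ZI=0$, the map $Y=\Theta(L_0+h(0))-G\Theta$ satisfies $\Vert Y\Vert\leq Cg^4$ and $YI=0$. We obtain:
\be\label{duh}
\Theta T_t=e^{tG}\Theta+\int_0^te^{(t-s)G}f(s)\,ds,\qquad f=YT-\Theta h-\Theta\,(h*K*T),
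\ee
\be\label{fbound}
\Vert f\Vert\leq C\big(g^4\mu+\Vert h\Vert+\Vert h\Vert*\Vert K\Vert*\mu\big).
\ee
By (\ref{born}), this first gives $\Vert T_t-e^{tG}\Vert\leq C(g^2+g^4t)$.

Fix $\theta'\in(\theta,\rho_0)$. Hypothesis (D) gives $\Vert e^{tG}-\Pi\Vert\leq Ce^{-\theta'g^2t}$. So, for a large fixed $\tau_0$ and then small $g$, we have $\mu(\tau_0/g^2)\leq\frac12e^{-\theta\tau_0}$. We apply Lemma \ref{boot} with $M=2e^{\theta\tau_0}$ and $\delta=\theta g^2$, and then Proposition \ref{key}. With $W=w_{\theta g^2}$, we get:
$$N_W(K)\leq Cg^2,\qquad\int_0^\infty W\Vert h\Vert\,ds\leq Cg^2 .$$

Let $J(t)=\int_0^tW\Vert f\Vert\,ds$. Passing to the quotient in (\ref{duh}), we find $\int_0^tW\mu\leq Cg^{-2}(1+J(t))$. On the other hand, (\ref{fbound}) gives $J(t)\leq Cg^2+Cg^4\int_0^tW\mu$. Hence $J(\infty)\leq Cg^2$ for small $g$.

It follows from (\ref{duh}) that $T_\infty$ exists, with $\Theta T_\infty=\Pi\Theta+\Pi\int_0^\infty f$. In particular, $\Vert T_\infty-\Pi\Vert\leq Cg^2$. Moreover:
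$$\Theta(T_t-T_\infty)=(e^{tG}-\Pi)\Theta+\int_0^t(e^{(t-s)G}-\Pi)f(s)\,ds-\Pi\int_t^\infty f(s)\,ds .$$
The last two terms are at most $Cg^2/W(t)$. Since $\Theta={\rm id}+{\cal O}(g^2)$ and $\Vert e^{tG}-\Pi\Vert\leq C/W(t)$, this proves (ii). $\Box$

{\it Proof of (iii).} Take two spins with $H_{mag}=\beta_1\sigma_3^{[1]}+\beta_2\sigma_3^{[2]}$, where $0<\beta_1<\beta_2$ and $\chi(2\beta_1)\chi(2\beta_2)\neq0$. The two frequencies are different, and the density of $\nu$ vanishes at $0$. Hence $L$ is the sum of the two generators (\ref{L}) and of a commutator with a multiple of $\sigma_3^{[1]}\sigma_3^{[2]}$.

In particular, $e^{tL}(I+\sigma_3^{[\alpha]})\to0$ for $\alpha=1,2$. So (D) holds with $\Pi A=\varphi_0(A)I$, where $\varphi_0$ is the state defined by $e_0=\;\downarrow\downarrow$. By (ii), $T_\infty A=\varphi(A)I$ with $\Vert\varphi-\varphi_0\Vert\leq Cg^2$.

Letting $z\downarrow0$ in $z\widehat T(z)(z-L_0-\widehat K(z))=z$, we get $\varphi\circ(L_0+\widehat K(0))=0$. Let $X=|\!\uparrow\downarrow\rangle\langle\downarrow\uparrow\!|$. By (\ref{born}):
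\be\label{stat}
\varphi(L_0X)=-g^2\kappa+{\cal O}(g^4),\qquad\kappa=\int_0^\infty\varphi_0(K^0(s)X)\,ds .
\ee
If $x_1=x_2$, the definition of $K^0$ and the identities $Xe_0=X^\star e_0=0$ give $\varphi_0(K^0(s)X)=\overline{u(s)}e^{2i\beta_1s}+u(s)e^{-2i\beta_2s}$. Thus:
$$\kappa=2i(\beta_2-\beta_1)\int_0^\infty\frac{d\nu(\xi)}{(\xi+2\beta_1)(\xi+2\beta_2)}\neq0 .$$
By continuity, $\kappa\neq0$ also for distinct points close to each other. We fix such points.

Suppose that a GKLS operator $L'$ has the two properties in (iii). The second one gives $\varphi\circ L'=0$. The first one and (\ref{born}) give $\Vert e^{tL'}-\gamma_t\Vert\leq Cg^2$ for $t\leq1$. Fix a small $\tau$ such that $\int_0^\tau\gamma_tdt$ is invertible. The identity $L'\int_0^\tau e^{tL'}dt=e^{\tau L'}-{\rm id}$ then shows that $\Vert L'-L_0\Vert\leq Cg^2$. Setting $\psi=\varphi_0\circ(L'-L_0)$, we obtain:
$$\Vert\varphi\circ L_0+\psi\Vert\leq Cg^4 .$$

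Let $Q$ be the projection onto $e_0^\perp$. The operator $L'-L_0$ has the GKLS form, with some jump operators $V_k$. For $A=QAQ$, this gives $\psi(A)=\sum_k\langle AV_ke_0,V_ke_0\rangle$. So $\psi$ is a positive functional on such operators, and $|\psi(X)|\leq\psi(Q)$.

But $L_0Q=0$, so $\psi(Q)={\cal O}(g^4)$. Therefore $\varphi(L_0X)={\cal O}(g^4)$, which contradicts (\ref{stat}) for small $g$. $\Box$

\begin{thebibliography}{99}

\bibitem{AgN} J. Agerskov, F. Nathan, Markovian quantum master equations are exponentially accurate in the weak coupling regime, arXiv:2603.04504.

\bibitem{AN} L. Amour, J. Nourrigat, Lindblad approximation and spin relaxation in quantum electrodynamics, arXiv:1911.10481 (version of November 2019).

\bibitem{AN2} L. Amour, J. Nourrigat, Markovian approximation for Pauli Fierz operators, arXiv:2102.03621.

\bibitem{ADR} J. A. D. Appleby, S. Devin, D. W. Reynolds, On the exponential convergence to a limit of solutions of perturbed linear Volterra equations, Electron. J. Qual. Theory Differ. Equ. (2005), No. 9.

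\bibitem{BL} F. Bloch, Nuclear induction, Phys. Rev. 70 (1946), 460--474.

\bibitem{Dav} E. B. Davies, Markovian master equations, Comm. Math. Phys. 39 (1974), 91--110.

\bibitem{DRK} W. De Roeck, A. Kupiainen, Approach to ground state and time-independent photon bound for massless spin-boson models, Ann. Henri Poincar\'e 14 (2013), 253--311.

\bibitem{DL} D. P. DiVincenzo, D. Loss, Rigorous Born approximation and beyond for the spin-boson model, Phys. Rev. B 71 (2005), 035318.

\bibitem{Dri} R. D. Driver, Linear differential systems with small delays, J. Differential Equations 21 (1976).

\bibitem{GKS} V. Gorini, A. Kossakowski, E. C. G. Sudarshan, Completely positive dynamical semigroups of $N$-level systems, J. Math. Phys. 17 (1976), 821--825.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans, {\it Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{JP} V. Jak\v si\'c, C.-A. Pillet, On a model for quantum friction III. Ergodic properties of the spin-boson system, Comm. Math. Phys. 178 (1996), 627--651.

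\bibitem{KS} O. Kashuba, H. Schoeller, Transient dynamics of open quantum systems, arXiv:1303.5831.

\bibitem{KM} M. K\"onenberg, M. Merkli, Completely positive dynamical semigroups and quantum resonance theory, Lett. Math. Phys. 107 (2017); correction, 109 (2019).

\bibitem{Lind} G. Lindblad, On the generators of quantum dynamical semigroups, Comm. Math. Phys. 48 (1976), 119--130.

\bibitem{Maa} H. Maassen, Return to thermal equilibrium by the solution of a quantum Langevin equation, J. Stat. Phys. 34 (1984), 239--262.

\bibitem{Mer20} M. Merkli, Quantum Markovian master equations: resonance theory shows validity for all time scales, Ann. Physics 412 (2020), 167996.

\bibitem{Mer22} M. Merkli, Dynamics of open quantum systems II, Markovian approximation, arXiv:2105.00023.

\bibitem{PC} J.-H. Pei, J.-F. Chen, A nonsecular quantum master equation with detailed balance and second-order error bound, arXiv:2611.24911.

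\bibitem{RS} M. Reed, B. Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{SS} O. Scarlatella, M. Schir\`o, Self-consistent dynamical maps for open quantum systems, arXiv:2107.05553.

\bibitem{SBBS} A. A. Slutskin, K. N. Bratus', A. Bergvall, V. S. Shumeiko, Non-Markovian decoherence of a two-level system weakly coupled to a bosonic bath, Europhys. Lett. 96 (2011), 40003.

\bibitem{Spo} H. Spohn, Asymptotic completeness for Rayleigh scattering, J. Math. Phys. 38 (1997), 2281--2296.

\bibitem{TDKP} D. Tupkary, A. Dhar, M. Kulkarni, A. Purkayastha, Fundamental limitations in Lindblad descriptions of systems weakly coupled to baths, Phys. Rev. A 105 (2022), 032208.

\end{thebibliography}

\end{document}
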